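\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Validity of soliton--mean flow modulation theory]{Validity for all times of soliton--mean flow modulation theory in the KdV equation with box initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trial soliton is added to a box of length $l$ in the initial data of the KdV equation. Whitham modulation theory predicts formally that the soliton either tunnels through the resulting mean flow or is trapped in it. We prove this prediction with an error bound that is uniform in time. The trajectory equation is integrated explicitly in every region, including the one where the rarefaction wave and the dispersive shock wave interact. The soliton, located by its Lax eigenfunction, is shown to stay within $O(\log l)$ of this trajectory for all $t\ge0$. For trapped solitons we exclude a set of resonant amplitudes of measure $O(l^{-2})$, and we show that the order $\log l$ is optimal. The phase shifts are obtained in closed form for both tunneling and trapping. In particular, a soliton that crosses the whole box is advanced by a distance proportional to $l$, which corrects an earlier prediction of zero shift.
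\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation
\begin{equation}\label{KdV}
u_t+6uu_x+u_{xxx}=0
\end{equation}
is the simplest setting in which a narrow soliton and a wide mean flow evolve under the same law. We study it with the initial data
\begin{equation}\label{data}
u(x,0)=U+s_0,\qquad U=U_0\mathbf 1_{(0,l)},\qquad s_0=a\sech^2\big(\alpha(x-x_0)\big),
\end{equation}
where $U_0>0$ and $\alpha=\sqrt{a/2}$. By scaling we take $U_0=1$, so that scale separation means $l\gg1$. The left edge of the box emits a rarefaction wave (RW), and the right edge emits a dispersive shock wave (DSW) \cite{GP}. They meet at $t=l/12$ and form an interaction region, which turns into a train of about $l/\pi$ solitons \cite{EG}. The problem is to follow the trial soliton $s_0$ through this flow.

The modulation theory of soliton--mean flow interaction was introduced by Maiden et al. \cite{Maiden}. For a single step, Ablowitz et al. \cite{ALC,ACEHL} compared it with perturbation theory and inverse scattering. Gong and Wang \cite{GW} treated the data \eqref{data}. They obtained the conditions for tunneling and trapping and a differential equation for the trajectory, and tested them numerically. Later work deals with a rectangular well \cite{GW2} and with effective mean fields for fast solitons \cite{Shaykin}. In these papers the motion through the oscillatory regions is derived formally.

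The closest rigorous result is that of Girotti et al. \cite{GGJMM}, who follow the peak of a soliton passing through a self-similar soliton gas of the modified KdV equation. Solitons on an unmodulated cnoidal wave are described exactly in \cite{BJT}. Soliton positions are constructed in \cite{Doyon} for multi-soliton KdV fields and in \cite{Aggarwal} for the Toda lattice in thermal equilibrium. These results do not cover \eqref{data}, whose solution is not self-similar and contains radiation.

We construct an explicit phase $\Phi(z;x,t)$. Let $-\kappa^2$ be the Lax eigenvalue of the trial soliton. The modulation trajectory $X_W(t)$ turns out to be the level curve
\[
\Phi(\kappa;X_W(t),t)=\Phi(\kappa;x_0,0).
\]
Our main result, Theorem \ref{thm:position}, states that the true position $X(t)$ satisfies
\[
\sup_{t\ge0}|X(t)-X_W(t)|\le C\log l .
\]
It holds for the exact data \eqref{data}, for all three initial positions, and for both tunneling and trapping. Proposition \ref{prop:sharp} shows that $\log l$ cannot be improved in general. We also obtain the phase shifts of trapped solitons, which are not given in \cite{GW}. Finally, the shift after crossing the box, stated to be zero in \cite{GW}, is shown to be $l(1-\sqrt{1-2/a})+O(\log l)$.

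Several ideas are borrowed. The conditions defining $\Phi$ are the variational conditions of Lax and Levermore \cite{LL}, and we solve them by Cauchy integrals as in \cite{LL,DVZ}. Solitons are located through Lax eigenfunctions in \cite{Aggarwal,BCSR}. The description of inverse scattering by reproducing kernels is due to Volberg and Yuditskii \cite{VY}, see also \cite{PVY}. The link between discrete extremal problems and constrained equilibrium measures goes back to Rakhmanov \cite{Rakhmanov}. We combine these in a two-sided estimate that is uniform in $x$ and $t$ and needs no separate treatment of the boundaries between regions.

Section \ref{sec:spec} reduces the position of the soliton to an extremal problem. Section \ref{sec:mean} constructs the phase of the mean flow. Section \ref{sec:main} proves the main theorems and discusses each initial position, and Section \ref{sec:concl} collects the conclusions.

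\section{Spectral description of soliton--mean flow interaction}\label{sec:spec}

Let $u\in C(\mathbb R;L^2)$ be the global solution of \eqref{KdV}--\eqref{data}. It depends continuously on the initial data in $L^2$ \cite{Bourgain}. Put $L(t)=-\partial_x^2-u(\cdot,t)$. The box alone has the eigenvalues $-\eta_n^2$, where $\eta_n\in(0,1)$ solves
\[
l\sqrt{1-\eta_n^2}+2\arccos\eta_n=n\pi,\qquad n=1,2,\dots
\]
Throughout the paper, $a$ lies in a fixed compact subset of $(0,\infty)$, $l$ is sufficiently large, and
\begin{equation}\label{H}
d:=\dist(x_0,\{0,l\})\ge(\log l)^2,\qquad
\min_n|\alpha-\eta_n|\ge l^{-3}\ \text{ if }x_0\notin(0,l).
\end{equation}
The second condition is automatic for $a\ge2$. For $a<2$ it removes a set of amplitudes of measure $O(l^{-2})$. Constants never depend on $l,x_0,x,t$. The symbol $l^{O(1)}$ denotes a quantity between $l^{-C}$ and $l^{C}$. Note that $e^{-\alpha d}$ is smaller than every power of $l^{-1}$.

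\subsection{Scattering data}

Let $f_\pm(x,z)\sim e^{\mp zx}$, $x\to\pm\infty$, be the Jost solutions of $L(0)f=-z^2f$, and let $W=f_-'f_+-f_-f_+'$. We use the following standard facts \cite{DT,Marchenko}. The eigenvalues $-z^2$ correspond to the positive zeros of $W$. These zeros are simple, and at each of them $\int f_-f_+\,dx=W'(z)/(2z)$. The norming constant is $(\int f_+^2dx)^{-1}$. The reflection coefficient $r$ satisfies $1-|r(k)|^2=4k^2/|W(ik)|^2$.

\begin{lemma}\label{lem:data}
Let $\kappa_0=\sqrt{\alpha^2+U(x_0)}$. The eigenvalues of $L(0)$ are $-\kappa^2$ and $-\kappa_n^2$, $1>\kappa_1>\dots>\kappa_N>0$, with the following properties.
\begin{enumerate}
\item[(i)] $|\kappa-\kappa_0|\le Ce^{-\alpha d}$, and the normalized eigenfunction of $-\kappa^2$ has mass $\frac12+o(1)$ on $(x_0,\infty)$.
\item[(ii)] The numbers $\kappa,\kappa_1,\dots,\kappa_N$ are at least $l^{-4}$ apart, and
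\[
\#\{n:\kappa_n>s\}=\frac l\pi\sqrt{1-s^2}+O(1),\qquad 0\le s\le1 .
\]
\item[(iii)] The norming constant of $\kappa_n$ is $\gamma_n=l^{O(1)}\kappa_ne^{2\kappa_nl}$.
\item[(iv)] $|W(ik)|\le C(1+|k|)$ for real $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the Wronskian.} Put $w=\alpha\tanh\alpha(x-x_0)$, so that $s_0=2w'$. On an interval where $U$ is constant, $f=g'-wg$ solves the spectral equation whenever $g''=(z^2-U)g$. In particular,
\begin{equation}\label{jost}
f_-=e^{zx}\frac{z-w}{z+\alpha}\quad(x\le0),\qquad f_+=e^{-zx}\frac{z+w}{z+\alpha}\quad(x\ge l).
\end{equation}
The matrix that carries $(f,f')$ from $0$ to $l$ is $\mathcal T=\mathcal M(l)e^{lA}\mathcal M(0)^{-1}$, where
\[
A=\begin{pmatrix}0&1\\ z^2-1&0\end{pmatrix},\qquad
\mathcal M=A-w-\begin{pmatrix}0&0\\ w'&0\end{pmatrix},\qquad \det\mathcal M=\alpha^2+1-z^2 .
\]
Let $z$ be complex with $\dist(z,[0,1])\le l^{-2}$, and write $z=\cos\theta$, $q=\sin\theta$. Then $e^{\pm lA}$ and $\mathcal T^{\pm1}$ are $O(l)$. At $x=0$ and $x=l$ we have $w=\pm\alpha+O(\varepsilon)$ and $w'=O(\varepsilon)$, where $\varepsilon=e^{-2\alpha d}$. Hence, up to $O(l\varepsilon)$, the matrix $\mathcal T$ equals $e^{lA}$ if $x_0\notin(0,l)$, and it equals
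\[
(A-\alpha)(A+\alpha)^{-1}e^{lA}=-\exp\Big[\Big(l-\frac2q\arctan\frac q\alpha\Big)A\Big]
\]
if $x_0\in(0,l)$. Together with \eqref{jost} this gives
\begin{equation}\label{wronskian}
e^{zl}W=hW_0+O(l\varepsilon),\qquad W_0=\frac{\sin\Theta}{q},\qquad \Theta=lq+2\theta-2U(x_0)\arctan\frac q\alpha .
\end{equation}
Here $h=(z-\alpha)/(z+\alpha)$ if $x_0\notin(0,l)$, and $h=-1$ otherwise. Let $I=[-\frac12l^{-2},1+\frac12l^{-2}]$. By Cauchy's estimates, the error in \eqref{wronskian} is $O(l^3\varepsilon)$ in $C^1(I)$, and $hW_0$ is $O(l^C)$ in $C^2(I)$.

\emph{Step 2: the zeros in $I$.} On $I$ we have $W_0\ge2$ for $z\ge1$. For $z<1$,
\[
1\le\Theta_\theta\le l+2,\qquad W_0'=-q^{-2}(\Theta_\theta\cos\Theta-zW_0).
\]
Thus $|W_0|\le\frac12$ implies $|W_0'|\ge\frac13$. The zeros of $W_0$ are given by $\Theta=\pi,2\pi,\dots$. They are at distance at least $C^{-1}l^{-2}$ from each other and from $1$. If $h$ vanishes in $I$, then \eqref{H} gives $|W_0(\alpha)|\ge l^{-3}/3$. It follows that $|hW_0|+|(hW_0)'|\ge l^{-C}$ on $I$.

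Consequently, away from the endpoints of $I$, the zeros of $W$ and of $hW_0$ correspond one to one, with displacement $O(l^C\varepsilon)$. At these zeros $|W'|=l^{O(1)}e^{-zl}$.

\emph{Step 3: the trial eigenvalue.} The unit vector $\phi_0=\sqrt{\alpha/2}\sech\alpha(x-x_0)$ satisfies $\|(L(0)+\kappa_0^2)\phi_0\|\le Ce^{-\alpha d}$. So there is an eigenvalue $-\kappa^2$ with $|\kappa-\kappa_0|\le Ce^{-\alpha d}$.

Since $L(0)+1\ge-\partial_x^2-s_0$, the function $W$ has at most one zero in $(1,\infty)$. If $\kappa_0\ge1+l^{-3}$, this zero is $\kappa$. Otherwise $x_0\notin(0,l)$, and $W$ is positive both at the right end of $I$ and near $+\infty$, so it has no zero in between. All eigenvalues are now accounted for, and (ii) follows from Step 2. By (ii) and the spectral theorem, the eigenfunction is within $l^Ce^{-\alpha d}$ of $\pm\phi_0$ in $L^2$. This proves (i).

\emph{Step 4.} At $z=\kappa_n$ we have $f_-=\Lambda_nf_+$ and $\gamma_n=2\kappa_n\Lambda_n/W'(\kappa_n)$. Compare the vectors $(f_\pm,f_\pm')$ at $x=l$, using $\mathcal T^{\pm1}=O(l)$ and $|h(\kappa_n)|\ge l^{-C}$. This gives $|\Lambda_n|=l^{O(1)}e^{\kappa_nl}$, and (iii) follows.

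For $z=ik$ put $E_\pm=|f_\pm'|^2+(1+k^2)|f_\pm|^2$. By \eqref{jost}, $E_-(0)$ and $E_+(l)$ are $O(1+k^2)$. On the box $|E_-'|\le s_0E_-$, and $\int s_0=4\alpha$. Now (iv) follows from $|W|^2\le E_-(l)E_+(l)/(1+k^2)$.
\end{proof}

The soliton that belongs to $-\kappa^2$ has amplitude $2\kappa^2=a+2U(x_0)+O(e^{-\alpha d})$ on the zero background. This is the transmission condition of \cite{Maiden,GW}.

\subsection{Soliton position and extremal principle}

The spectrum of $L(t)$ does not depend on $t$, as the approximation argument below also shows. Let $\phi(\cdot,t)$ be the real normalized eigenfunction of $-\kappa^2$. We define the position $X(t)$ of the trial soliton by
\begin{equation}\label{median}
M(X(t),t)=\tfrac12,\qquad M(x,t)=\int_x^\infty\phi(y,t)^2\,dy .
\end{equation}
For a free soliton $u=4\kappa\phi^2$, and $X(t)$ is its crest.

Let $\mathcal H$ consist of the functions in the Hardy space $H^2(\Re z>0)$ that are real on the real axis, with $\|f\|^2=\frac1{2\pi}\int|f(ik)|^2dk$. Let $\gamma$ be the norming constant of $\kappa$, and put
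\[
w_*=\gamma e^{8\kappa^3t-2\kappa x},\qquad w_n=\gamma_ne^{8\kappa_n^3t-2\kappa_nx}.
\]

\begin{proposition}\label{prop:extremal}
There is a constant $c_1>0$ such that, for all $x$ and $t$,
\begin{equation}\label{sandwich}
w_*\sup_{f\in\mathcal H\setminus0}\frac{f(\kappa)^2}{Q_+(f)}\le\frac{M}{1-M}\le w_*\sup_{f\in\mathcal H\setminus0}\frac{f(\kappa)^2}{Q_-(f)},
\end{equation}
where
\[
Q_+(f)=2\|f\|^2+\sum_nw_nf(\kappa_n)^2,\qquad
Q_-(f)=c_1\Big\|\frac{zf}{z+1}\Big\|^2+\sum_nw_nf(\kappa_n)^2 .
\]
\end{proposition}

\begin{proof}
First consider Schwartz data with $N+1$ eigenvalues that satisfy Lemma \ref{lem:data}(iv). Classical inverse scattering \cite{DT,Marchenko} then applies. Let $H_x$ be the operator on $L^2(x,\infty)$ with kernel $H(y+y')$, where
\[
H(s)=\frac1{2\pi}\int r(k)e^{8ik^3t+iks}dk+\gamma e^{8\kappa^3t-\kappa s}+\sum_n\gamma_ne^{8\kappa_n^3t-\kappa_ns}.
\]
The operator $1+H_x$ is positive and invertible. Put
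\[
e_\kappa(y)=e^{-\kappa y},\qquad \mathcal K_x=-(1+H_x)^{-1}H(x+\cdot),\qquad g_x=(1+H_x)^{-1}e_\kappa .
\]
The Jost solution at time $t$ is $f_+(x,\kappa)=e_\kappa(x)+\langle\mathcal K_x,e_\kappa\rangle$. Evaluating the equation for $g_x$ at $y=x$ gives $g_x(x)=f_+(x,\kappa)$. Differentiating it gives $\partial_xg_x=-g_x(x)\mathcal K_x$. Hence $\partial_x\langle e_\kappa,g_x\rangle=-f_+(x,\kappa)^2$, and
\[
M=\gamma e^{8\kappa^3t}\langle e_\kappa,(1+H_x)^{-1}e_\kappa\rangle
=\sup_v\frac{\gamma e^{8\kappa^3t}\langle v,e_\kappa\rangle^2}{\langle v,(1+H_x)v\rangle}.
\]
The map $v\mapsto f(z)=\int_x^\infty v(y)e^{-z(y-x)}dy$ is an isometry from real $L^2(x,\infty)$ onto $\mathcal H$. It turns the denominator into $Q(f)+w_*f(\kappa)^2$, where
\[
Q(f)=\|f\|^2+\frac1{2\pi}\int r(k)e^{8ik^3t+2ikx}f(-ik)^2dk+\sum_nw_nf(\kappa_n)^2 .
\]
Therefore $M/(1-M)=w_*\sup f(\kappa)^2/Q(f)$. By (iv), $1-|r|\ge c_1k^2/(1+k^2)$. Thus $Q_-\le Q\le Q_+$, which gives \eqref{sandwich}.

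For the data \eqref{data}, fix $l$ and replace $U$ by smooth functions $0\le U^j\le U$ that converge to $U$ in $L^1$. The corresponding solutions converge in $L^2$ at each time, so $L^j(t)\to L(t)$ in the norm resolvent sense. Since $U^j\le U$, no additional eigenvalue appears. Hence the eigenvalues, the norming constants and $M$ all converge.

The Jost solutions are bounded on $[0,l]$ uniformly in $j$ and in real $k$. Thus $\sup_k|W^j(ik)-W(ik)|\to0$, and (iv) holds for large $j$ with the constant $2C$. Both suprema in \eqref{sandwich} are continuous in the finitely many positive parameters $\kappa,\kappa_n,w_n$. So \eqref{sandwich} passes to the limit.
\end{proof}

\section{Mean flow: the Whitham phase}\label{sec:mean}

\subsection{Explicit solution}

For $\Re z\ge0$ and a measure $\mu$ on $(0,1)$ put
\[
G(z,s)=\log\Big|\frac{z+s}{z-s}\Big|,\qquad P_\mu(z)=\int G(z,s)\,d\mu(s),\qquad d\sigma=\frac l\pi\frac{s\,ds}{\sqrt{1-s^2}} .
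\]
The measure $\sigma$ is the eigenvalue density in Lemma \ref{lem:data}(ii). For $z>0$ its potential is $P_\sigma(z)=lz-l\sqrt{(z^2-1)_+}$. Define
\[
V(z)=\Re\big(z(x-l)-4z^3t\big),\qquad \Phi(z;x,t)=V(z)+P_\mu(z).
\]
We call $\mu$ \emph{admissible} at $(x,t)$ if $0\le\mu\le\sigma$ and there are $0\le b\le c\le1$ such that, within $(0,1)$,
\begin{equation}\label{adm}
\begin{gathered}
\mu=0\text{ and }\Phi>0\text{ on }(0,b),\qquad \Phi=0\text{ on }[b,c],\\
\mu=\sigma\text{ and }\Phi<0\text{ on }(c,1).
\end{gathered}
\end{equation}
We call $[b,c]$ the band. The Riemann invariants of the mean flow are $0,b^2,c^2$.

\begin{lemma}\label{lem:comparison}
If $\mu$ is admissible at $(x,t)$ and $\tilde\mu$ at $(\tilde x,\tilde t)$, then
\[
|P_\mu-P_{\tilde\mu}|\le\max_{[0,1]}|V-\tilde V|\qquad\text{for }\Re z\ge0 .
\]
In particular, $\Phi$, $b$ and $c$ are determined by $(x,t)$.
\end{lemma}

\begin{proof}
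The potentials are continuous, and they vanish on the imaginary axis and at infinity. Let $O$ be the open set where $P_\mu-P_{\tilde\mu}$ exceeds the stated bound. At a point $s\in O\cap(0,1)$ we have $\Phi(s)>\tilde\Phi(s)$, so $\Phi(s)>0$ or $\tilde\Phi(s)<0$. In either case $\mu\le\tilde\mu$ near $s$. Thus $P_\mu-P_{\tilde\mu}$ is subharmonic in $O$, and $O$ is empty by the maximum principle. Now exchange $\mu$ and $\tilde\mu$.
\end{proof}

Let $R(\lambda)=\sqrt{(\lambda-b^2)(\lambda-c^2)}$, with a cut on $[b^2,c^2]$ and $R\sim\lambda$ at infinity. Thus $R<0$ for $\lambda<b^2$. Put $\omega(\xi)=\sqrt{\xi/(1-\xi)}$. For $0<b<c\le1$ define
\begin{align*}
Y(\lambda)&=\frac2\pi\int_0^{\pi/2}\sqrt{\frac{\xi}{\xi-b^2}}\,\frac{d\chi}{\xi-\lambda},\qquad \xi=c^2\cos^2\chi+\sin^2\chi,\\
J(\lambda)&=\frac1\pi\int_0^{b^2}\frac{\omega(\xi)\,d\xi}{|R(\xi)|(\lambda-\xi)},\qquad J_0=\lim_{\lambda\to\infty}\lambda J(\lambda),\\
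\tau(b,c)&=\frac l{12}\,\frac{\int_0^b|R(s^2)|Y(s^2)\,ds}{\int_0^b|R(s^2)|\,ds}.
\end{align*}
Let $x_-(t)=l-6t$ for $t\le l/12$, and $x_-(t)=l^2/(24t)$ for $t\ge l/12$.

\begin{proposition}\label{prop:phase}
An admissible measure exists for all $x$ and all $t\ge0$. For $z>0$ we have $\Phi(z;x,0)=\int_l^x\sqrt{(z^2-U(y))_+}\,dy$. For $t>0$ the phase is as follows.
\begin{enumerate}
\item[(a)] If $x\le0$, then $b=c=0$ and $\Phi=zx-4z^3t-l\sqrt{(z^2-1)_+}$.
\item[(b)] (RW) If $0<x\le\min(6t,l^2/(24t))$, then $b=0$, $c^2=x/(6t)$ and
\[
\Phi=-4t(z^2-c^2)_+^{3/2}-l\sqrt{(z^2-1)_+}.
\]
\item[(c)] (Plateau) If $6t\le x\le l-6t$, then $b=0$, $c=1$ and
\[
\Phi=\big(x-l-(4z^2+2)t\big)\sqrt{(z^2-1)_+}.
\]
\item[(d)] If $x_-(t)<x<l+4t$, the equations
\begin{equation}\label{hodograph}
t=\vartheta\,\tau(b,c),\qquad x=(1-\vartheta)l+6t(b^2+c^2)-\vartheta lJ_0
\end{equation}
have a unique solution $0<b<c\le1$ with either $c=1$, $0<\vartheta\le1$ (DSW) or $c<1$, $\vartheta=1$ (interaction region). It is continuous in $(x,t)$. The phase vanishes on $[b,c]$, and elsewhere
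\begin{equation}\label{phase}
\Phi=\begin{cases}
\displaystyle\int_0^z|R(s^2)|\big(12t-\vartheta lY(s^2)\big)ds,& z\le b,\\[3mm]
\displaystyle-\int_c^zR(s^2)\big(12t+\vartheta lJ(s^2)\big)ds-\vartheta l\sqrt{(z^2-1)_+},& z\ge c.
\end{cases}
\end{equation}
\item[(e)] If $x\ge l+4t$, then $b=c=1$ and $\Phi=z(x-l)-4z^3t$.
\end{enumerate}
\end{proposition}

\begin{proof}
In (a) take $\mu=\sigma$, and in (e) take $\mu=0$. The same choices work at $t=0$ outside $[0,l]$. At $t=0$ and $0\le x\le l$ take $\mu=(1-x/l)\sigma$.

In the other cases we give a function $F$ that is analytic off $[0,1]$, is real on the rest of the real axis, has at most inverse square root singularities, and satisfies
\begin{equation}\label{Finf}
F(\lambda)=x-l-12t\lambda+O(1/\lambda).
\end{equation}
Put $d\mu=\pi^{-1}\Im F(s^2+i0)\,ds$. Cauchy's formula gives
\[
F(\lambda)=x-l-12t\lambda-\int\frac{2s\,d\mu(s)}{\lambda-s^2},\qquad\text{so}\qquad \Phi(z)=\int_0^z\Re F(s^2+i0)\,ds .
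\]
The constraint $0\le\mu\le\sigma$ becomes $0\le\Im F(\xi+i0)\le l\omega(\xi)$.

\emph{Cases (b) and (c).} For (b) take $F=-l\sqrt{\lambda/(\lambda-1)}-12t\sqrt{\lambda(\lambda-c^2)}$. Condition \eqref{Finf} reads $x=6tc^2$, and the constraint reads $12tc\le l$. For (c) take $F=(x-l+6t-12t\lambda)\sqrt{\lambda/(\lambda-1)}$. The constraint reads $6t\le x\le l-6t$. In both cases integration gives the stated $\Phi$, and \eqref{adm} holds.

\emph{Case (d): admissibility.} We first note the identity
\begin{equation}\label{YJ}
Y(\lambda)+J(\lambda)+\frac{\sqrt{\lambda/(\lambda-1)}}{R(\lambda)}=0 .
\end{equation}
Indeed, for $c<1$ we have $Y(\lambda)=\frac1\pi\int_{c^2}^1\frac{\omega(\xi)\,d\xi}{R(\xi)(\xi-\lambda)}$. The jumps of the three terms then cancel, the endpoint singularities are removable, and the sum vanishes at infinity. The case $c=1$ follows by continuity.

Given a solution of \eqref{hodograph}, take
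\begin{equation}\label{Fosc}
F=R\,(\vartheta lY-12t)=-\vartheta l\sqrt{\lambda/(\lambda-1)}-R\,(12t+\vartheta lJ).
\end{equation}
The second equation in \eqref{hodograph} is \eqref{Finf}, and the first says that $\Phi(b)=0$. Since $Y$ increases on $(0,c^2)$, the factor $\vartheta lY-12t$ changes sign exactly once, from negative to positive, and it does so in $(0,b^2)$.

The first expression in \eqref{Fosc} now shows that $\mu=0$ and $\Phi>0$ on $(0,b)$, and that $\Phi=0$ and $\mu\ge0$ on the band. The second shows that $\mu\le\sigma$ on the band, and that $\mu=\sigma$ and $\Phi<0$ on $(c,1)$. Integration gives \eqref{phase}.

\emph{Case (d): solvability.} For $\lambda<b^2$, change the variable in $Y$ by
\[
\frac1{\xi-\lambda}=\frac{\cos^2\chi'}{c^2-\lambda}+\frac{\sin^2\chi'}{1-\lambda}.
\]
The result is
\[
|R(\lambda)|Y(\lambda)=\frac2\pi\sqrt{\frac{b^2-\lambda}{1-\lambda}}\int_0^{\pi/2}\sqrt{\frac\xi{\xi-b^2}}\,d\chi' .
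\]
This decreases strictly in $c$ and tends to infinity as $c\downarrow b$, while $|R(\lambda)|$ increases in $c$. So $\tau(b,\cdot)$ decreases strictly from $+\infty$ to $\tau(b,1)$. For each $b\in(0,1)$ and $t>0$, the first equation in \eqref{hodograph} therefore determines $(c,\vartheta)$ uniquely and continuously. The second defines a continuous function $x(b,t)$.

As $b\to0$ we have $\tau\to l/(12c)$ and $J_0\to0$, locally uniformly in $c\in(0,1]$. Hence $c\to\min(1,l/(12t))$, $\vartheta\to\min(1,12t/l)$ and $x\to x_-(t)$.

For $c=1$ we have $Y=(1-b^2)^{-1/2}(1-\lambda)^{-1}$, so $\tau(b,1)\to\infty$ as $b\to1$. Thus $c=1$ for $b$ near $1$. In this case $1+J_0=(1-b^2)^{-1/2}$ by \eqref{YJ}, and \eqref{hodograph} becomes
\begin{equation}\label{GPsol}
\frac{x-l}t=6(1+b^2)-12\,\frac{\int_0^b|R(s^2)|\,ds}{\int_0^b|R(s^2)|(1-s^2)^{-1}ds}.
\end{equation}
The right side tends to $4$ as $b\to1$.

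By Lemma \ref{lem:comparison}, $b\mapsto x(b,t)$ is injective. It is therefore an increasing bijection onto $(x_-(t),l+4t)$, and its inverse is continuous in $(x,t)$.
\end{proof}

Equation \eqref{GPsol} is the Gurevich--Pitaevskii solution \cite{GP}. The interaction region was described by the hodograph method in \cite{EG,GW}. The additional facts needed here are global solvability and the inequalities in \eqref{adm}.

In case (d), the relations $\Phi(b)=\Phi(c)=0$ and $0\le P_\mu\le P_\sigma$ give
\begin{equation}\label{bandloc}
x-l\le4b^2t\le4c^2t\le x .
\end{equation}

\subsection{Modulation equations}

Suppose $b<c$. Let $K$ and $E$ be the complete elliptic integrals with parameter $m=b^2/c^2$, and put $\beta=c^2(1-E/K)$. Then $0\le\beta\le b^2$ and $\int_0^b(s^2-\beta)R(s^2)^{-1}ds=0$. Define
\begin{equation}\label{pdef}
\begin{gathered}
p(z)=\Re z-P_\nu(z),\qquad d\nu=\frac{s^2-\beta}{\pi|R(s^2)|}\mathbf 1_{(b,c)}\,ds,\\
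\Omega(z)=2(b^2+c^2)p(z)+4\Re\big(zR(z^2)\big).
\end{gathered}
\end{equation}
By Legendre's relation, the mass of $\nu$ is $c/(2K)$. By Cauchy's formula, $p$ is the real part of $\int_0^z(s^2-\beta)R(s^2)^{-1}ds$.

Thus $p$ and $\Omega$ are harmonic off the band and vanish on the band and on the imaginary axis. Moreover, $p-\Re z$ and $\Omega-\Re4z^3$ are bounded. By the maximum principle, $p>0$ off the band in $\Re z>0$, and $p$ decreases when the band is enlarged. If $b=c$ we put $p=\Re z$ and $\Omega=\Re4z^3$.

\begin{lemma}\label{lem:derivative}
The phase is Lipschitz in $(x,t)$. In the interior of each region of Proposition \ref{prop:phase} we have $\partial_x\Phi=p$ and $\partial_t\Phi=-\Omega$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{lem:comparison}, and the second is clear in (a) and (e). In the other regions, consider the difference quotients of $P_\mu$ in $x$. They are bounded by $1$, by Lemma \ref{lem:comparison}. They vanish on the imaginary axis, are harmonic off the smallest interval containing both bands, and equal $-s$ at points $s$ common to both bands.

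The band depends continuously on $x$. Every subsequential limit is therefore a bounded harmonic function off $[b,c]$, with boundary values $0$ on the imaginary axis and $-s$ on $(b,c)$. The only such function is $p-\Re z$. The argument for $t$ is the same.
\end{proof}

The compatibility condition $p_t+\Omega_x=0$ is the Whitham system in the form given in \cite{FFM}. The level curves of $\Phi(\kappa;\cdot,\cdot)$ satisfy
\begin{equation}\label{velocity}
\frac{dx}{dt}=\frac{\Omega(\kappa)}{p(\kappa)}=2(b^2+c^2)+\frac{4\kappa R(\kappa^2)}{p(\kappa)} .
\end{equation}
In terms of the Jacobi zeta function $\mathrm Z$, differentiation shows that
\[
p(\kappa)=\begin{cases}\kappa\sin\psi-c\,\mathrm Z(\psi,m),\quad \sin^2\psi=\dfrac{\kappa^2-c^2}{\kappa^2-b^2},&\kappa>c,\\[2mm]
c\,\mathrm Z(\psi,m),\quad\sin\psi=\kappa/b,&\kappa<b.\end{cases}
\]
So \eqref{velocity} is the degenerate two-phase Whitham velocity, called $v_{45}$ and $v_{23}$ in these two cases in \cite{ACEHL,GW}. The phase $\Phi$ is thus a first integral of the trajectory equation of modulation theory.

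To convert an error in phase into an error in position, we need a lower bound on $p$.

\begin{lemma}\label{lem:slope}
If $\kappa>1$, then $p(\kappa)\ge\sqrt{\kappa^2-1}$. If $\kappa$ lies in a compact subset of $(0,1)$ and $\rho'>0$, there is $c_0>0$ such that $p(\kappa)\ge c_0$ whenever $|\Phi(\kappa;x,t)|\ge\rho'l$.
\end{lemma}

\begin{proof}
The first bound follows by enlarging the band to $[0,1]$. For the second we may assume $b<c$, so that $0\le x\le l+4t$. Let $\Delta=\dist(\kappa,[b,c])$. If $\Delta\ge\Delta_0>0$, enlarging the band to $[0,\kappa-\Delta_0]$ or $[\kappa+\Delta_0,1]$ gives a positive lower bound for $p(\kappa)$ in terms of $\Delta_0$. We may therefore assume that $\Delta$ is less than a small constant.

The phase vanishes at the nearest edge of the band, and $|V'|\le l+16t$ on $[0,1]$. Since $\mu\le\sigma$, the function $P_\mu/l$ is uniformly $\frac12$-H\"older on compact subsets of $(0,1)$. Hence $\rho'l\le(l+16t)\Delta+Cl\sqrt\Delta$, and
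\[
\Delta\ge C^{-1}\min(1,l/t).
\]
This proves the claim for $t\le Tl$, for any fixed $T$.

Now let $t>Tl$ with $T$ large. In the RW we have $c\le l/(12t)$, which contradicts the smallness of $\Delta$. So we are in case (d). By \eqref{bandloc}, $c^2-b^2\le l/(4t)$. Thus $b$ and $c$ are both close to $\kappa$, and $\vartheta=1$. Equations \eqref{hodograph} and \eqref{bandloc} give
\[
8b^2t-l\le lJ_0=\frac{2l}\pi\int_0^b\frac{s^2\,ds}{\sqrt{1-s^2}\,|R(s^2)|}\le ClK .
\]
The mass of $\nu$ is therefore at most $Cl/t$. By \eqref{pdef},
\[
p(\kappa)\ge\kappa-C\frac lt\log\frac{Ct}l\ge\frac\kappa2
\]
if $T$ is large enough.
\end{proof}

\section{Validity of modulation theory for soliton--mean flow interaction}\label{sec:main}

Put $\Phi_0=\Phi(\kappa;x_0,0)$. The function $\Phi(\kappa;\cdot,t)$ is continuous and nondecreasing, and its range is $\mathbb R$. It increases strictly where $\kappa$ is outside the band. If $\kappa\le1$, then $x_0\notin(0,l)$ and $\Phi_0\neq0$. Hence the equation
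\begin{equation}\label{XW}
\Phi(\kappa;X_W(t),t)=\Phi_0
\end{equation}
defines a unique trajectory $X_W$, with $X_W(0)=x_0$.

\begin{theorem}\label{thm:phase}
Assume \eqref{H}. For all $x\in\mathbb R$ and all $t\ge0$,
\[
\Big|\log\frac{M(x,t)}{1-M(x,t)}+2\big(\Phi(\kappa;x,t)-\Phi_0\big)\Big|\le C\log l .
\]
\end{theorem}

\begin{proof}
Fix $(x,t)$, and let $\mu,b,c$ be as in Proposition \ref{prop:phase}. By Lemma \ref{lem:data}(iii),
\begin{equation}\label{weights}
w_n=l^{O(1)}\kappa_ne^{-2V(\kappa_n)}.
\end{equation}

\emph{Step 1: selection of eigenvalues.} We choose a set $S$ of indices. It contains every $n$ with $\kappa_n>c$ and no $n$ with $\kappa_n<b$. We go through the $\kappa_n\in[b,c]$ in decreasing order, and admit $n$ exactly when the number of indices already in $S$ is less than $\mu((\kappa_n,1))$. By \eqref{adm},
\begin{equation}\label{signs}
\Phi(\kappa_n)\le0\quad(n\in S),\qquad \Phi(\kappa_n)\ge0\quad(n\notin S).
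\end{equation}
We claim that
\begin{equation}\label{discrepancy}
\#\{n\in S:\kappa_n>s\}=\mu((s,1))+O(1),\qquad 0\le s\le1 .
\end{equation}
For $s\ge c$ this is Lemma \ref{lem:data}(ii), and for $s<b$ neither side changes. In the band, the upper bound follows from the rule of admission.

For the lower bound, let $s'$ be the smallest rejected $\kappa_n>s$, or $s'=c$ if there is none. The lower bound holds at $s'$. All $\kappa_n\in(s,s')$ are admitted, and their number is $\sigma((s,s'))+O(1)\ge\mu((s,s'))-C$. This proves \eqref{discrepancy}.

\emph{Step 2: a Blaschke product.} Put
\[
B(z)=\prod_{n\in S}\frac{z-\kappa_n}{z+\kappa_n}.
\]
Let $z\in\{\kappa,\kappa_1,\dots,\kappa_N\}$, $\Gamma=\log((\kappa+2)l^4)$ and $G^*(s)=\min(G(z,s),\Gamma)$. The function $G^*$ vanishes at $0$ and is unimodal, so its variation is at most $2\Gamma$. Integration by parts and \eqref{discrepancy} give
\[
\sum_{n\in S}G^*(\kappa_n)=\int G^*d\mu+O(\log l).
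\]
By Lemma \ref{lem:data}(ii), the truncation does not affect any term with $\kappa_n\ne z$. It changes the integral by at most
\[
\int_{|s-z|<l^{-4}}\log\frac{l^{-4}}{|s-z|}\,d\sigma(s)\le C/l .
\]
Consequently
\begin{equation}\label{blaschke}
\begin{aligned}
|B(z)|&=l^{O(1)}e^{-P_\mu(z)}&&\text{for }z=\kappa\text{ and for }z=\kappa_n,\ n\notin S,\\
|B'(\kappa_n)|&=l^{O(1)}\kappa_n^{-1}e^{-P_\mu(\kappa_n)}&&\text{for }n\in S .
\end{aligned}
\end{equation}

\emph{Step 3: lower bound.} Take $f=B/(z+1)$, so that $\|f\|^2=\frac12$. Since $N=O(l)$, equations \eqref{weights}, \eqref{signs} and \eqref{blaschke} give
\[
Q_+(f)\le1+l^C\sum_{n\notin S}e^{-2\Phi(\kappa_n)}\le l^{C'}.
\]
The first supremum in \eqref{sandwich} is therefore at least $l^{-C}B(\kappa)^2$.

\emph{Step 4: upper bound.} Let $f\in\mathcal H$ and $g=zf/(z+1)$. Cauchy's formula for $g/B$ in the right half-plane reads
\begin{equation}\label{interp}
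\frac{g(\kappa)}{B(\kappa)}=\frac1{2\pi}\int\frac{g(ik)\,dk}{B(ik)(\kappa-ik)}+\sum_{n\in S}\frac{g(\kappa_n)}{B'(\kappa_n)(\kappa-\kappa_n)} .
\end{equation}
Since $|B(ik)|=1$, the first term is at most $\|g\|/\sqrt{2\kappa}\le C\,Q_-(f)^{1/2}$ in modulus. In the sum we have $|g(\kappa_n)|^2\le Q_-(f)/w_n$ and $|\kappa-\kappa_n|\ge l^{-4}$. By \eqref{weights}, \eqref{signs} and \eqref{blaschke},
\[
w_nB'(\kappa_n)^2\ge l^{-C}\kappa_n^{-1}e^{-2\Phi(\kappa_n)}\ge l^{-C}.
\]
Hence $f(\kappa)^2\le l^CB(\kappa)^2Q_-(f)$.

\emph{Step 5: conclusion.} Proposition \ref{prop:extremal} and \eqref{blaschke} now give
\[
\frac M{1-M}=l^{O(1)}w_*e^{-2P_\mu(\kappa)}=l^{O(1)}\gamma e^{-2\kappa l}e^{-2\Phi(\kappa;x,t)} .
\]
At $(x_0,0)$ the left side is $1+o(1)$, by Lemma \ref{lem:data}(i). Thus $\gamma e^{-2\kappa l}=l^{O(1)}e^{2\Phi_0}$, and the theorem follows.
\end{proof}

\begin{theorem}\label{thm:position}
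Fix $a>0$ and $\rho>0$, and assume \eqref{H}. Suppose that either $a+2U(x_0)>2$, or $a+2U(x_0)<2$ and $d\ge\rho l$. Then there are $C,c_2>0$, depending only on $a$ and $\rho$, such that for all large $l$ and all $t\ge0$
\begin{equation}\label{main}
|X(t)-X_W(t)|\le C\log l
\end{equation}
and
\begin{equation}\label{localization}
\int_{|x-X_W(t)|>y}\phi(x,t)^2\,dx\le l^Ce^{-c_2y},\qquad0\le y\le l .
\end{equation}
\end{theorem}

\begin{proof}
We claim that $|\Phi(\kappa;X_W\pm y,t)-\Phi_0|\ge c_2y/2$ for $0\le y\le l$. In the first case $\kappa>1$ is bounded away from $1$, and the claim follows from Lemmas \ref{lem:derivative} and \ref{lem:slope}.

In the second case $|\Phi_0|=\kappa d\ge\kappa\rho l$. The same lemmas give $\partial_x\Phi\ge c_0$ as long as $|\Phi-\Phi_0|\le\kappa\rho l/2$. By monotonicity $|\Phi-\Phi_0|\ge\min(c_0y,\kappa\rho l/2)$, which proves the claim.

Theorem \ref{thm:phase} now bounds both $M(X_W+y,t)$ and $1-M(X_W-y,t)$ by $l^Ce^{-c_2y}$. This gives \eqref{localization}. Taking $y$ to be a large multiple of $\log l$ gives \eqref{main}.
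\end{proof}

\begin{remark}
When $\kappa>1$, the position can be read off locally from the wave field. Let $I_t$ be the window $|x-X_W(t)|\le C\log l$, with $C$ so large that $\phi^2$ has mass $O(l^{-10})$ outside its middle half. For a cutoff function $\chi$ we have $\langle\chi\phi,(L+\kappa^2)\chi\phi\rangle=\int\chi'^2\phi^2$. So the Dirichlet problem on $I_t$ has lowest eigenvalue $-\kappa^2+O(l^{-10})$. On the other hand, $\langle g,Lg\rangle\ge-\|g\|^2-\kappa^2\langle g,\phi\rangle^2$. So the Dirichlet problem outside $I_t$ has no spectrum below $-1-O(l^{-10})$. Thus $u(\cdot,t)$ binds the trial eigenvalue in $I_t$ and nowhere else.
\end{remark}

We now evaluate \eqref{XW} for each initial position, under the hypotheses of Theorem \ref{thm:position}. Define the phase shift by
\[
\delta=\lim_{t\to\infty}\big(X_W(t)-4\kappa^2t\big)-x_0 .
\]
By \eqref{main}, $X(t)=x_0+4\kappa^2t+\delta+O(\log l)$ for all large $t$.

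\subsection{For $x_0<0$}

Here $\Phi_0=\kappa x_0-l\sqrt{(\kappa^2-1)_+}$. The trajectory is the line $x_0+4\kappa^2t$ until it reaches the origin. In the RW it is given by
\[
4t\Big(\kappa^2-\frac{X_W}{6t}\Big)^{3/2}=\kappa|x_0| .
\]
In the DSW and in the interaction region it is given by \eqref{hodograph}, \eqref{phase} and \eqref{XW}.

\subsubsection{Transmission}
Let $a>2$. By Proposition \ref{prop:phase}(e), $X_W(t)\ge l+4t$ holds exactly when $t\ge t_*$, where
\begin{equation}\label{exit}
t_*=\frac{-\Phi_0}{4\kappa(\kappa^2-1)}=\frac{\kappa|x_0|+l\sqrt{\kappa^2-1}}{4\kappa(\kappa^2-1)} .
\end{equation}
This exit time is valid whether or not the plateau has disappeared. It replaces the approximation in \cite{GW}, which treats the DSW as a constant. For $t\ge t_*$ we have $X_W=4\kappa^2t+l+\Phi_0/\kappa$, so
\begin{equation}\label{shiftT}
\delta=l\big(1-\sqrt{1-\kappa^{-2}}\big).
\end{equation}
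The value $\delta=0$ in \cite{GW} is inferred from the equality of the wave numbers on the two sides of the box. That equality shows only that $\delta$ does not depend on $x_0$. Applying the one-step phase relation of \cite{Maiden} at $x=0$ and then at $x=l$ also leads to \eqref{shiftT}. A shift that depends on the width is likewise found for the well in \cite{GW2}.

\subsubsection{Trapping}
Let $a<2$. Since $0\le P_\mu(\kappa)\le\kappa l$, the difference $X_W-4\kappa^2t$ is bounded as $t\to\infty$. The trajectory therefore ends up in region (d), and \eqref{bandloc} gives $b,c\to\kappa$. In particular it stays in the interaction region for all large $t$. Along it,
\[
P_\mu(\kappa)\to\int_\kappa^1G(\kappa,s)\,d\sigma(s)=:\kappa lD(\kappa).
\]
Write $\kappa=\cos\theta_0$. Integration by parts gives
\[
\pi\kappa D(\kappa)=\sin\theta_0\log\frac{1+\kappa}{1-\kappa}+2\kappa\int_0^{\theta_0}\frac{\sin\theta\,d\theta}{\sin\theta+\sin\theta_0}.
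\]
Since $\int_0^{\theta_0}(\sin\theta+\sin\theta_0)^{-1}d\theta=\kappa^{-1}\log(1+\kappa)$, we obtain
\begin{equation}\label{D}
D(\kappa)=\frac1\pi\Big(2\arccos\kappa-\frac{\sqrt{1-\kappa^2}}{\kappa}\log(1-\kappa^2)\Big).
\end{equation}
Passing to the limit in \eqref{XW} yields $\delta=l(1-D(\kappa))$.

\subsection{For $0<x_0<l$}

Here $\kappa>1$ for every $a$, and $\Phi_0=(x_0-l)\sqrt{\kappa^2-1}$. The argument that led to \eqref{exit} shows that the soliton always tunnels, with
\[
t_*=\frac{l-x_0}{4\kappa\sqrt{\kappa^2-1}},\qquad \delta=(l-x_0)\big(1-\sqrt{1-\kappa^{-2}}\big).
\]
This confirms the shift predicted in \cite{GW} for this position.

\subsection{For $x_0>l$}

Here $\Phi_0=\kappa(x_0-l)$. If $a>2$, then $X_W=x_0+4\kappa^2t$ never meets the mean flow. If $a<2$, the DSW reaches the trajectory at $t=(x_0-l)/(4-4\kappa^2)$. The limit computed above applies again. The soliton is trapped in the interaction region, with $\delta=-lD(\kappa)$.

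In this case we can also find the next term, which modulation theory does not see.

\begin{proposition}\label{prop:sharp}
Fix $a<2$, $\rho>0$ and $\zeta\in(0,1)$, and let $x_0\ge(1+\rho)l$. Let $l\to\infty$ through the values for which $\pi^{-1}(l\sqrt{1-\alpha^2}+2\arccos\alpha)$ has fractional part $\zeta$. Then, for all sufficiently large $t$ (depending on $l$ and $x_0$),
\[
X(t)-X_W(t)=\frac{\zeta-\frac12}{\alpha}\log l+O(1).
\]
In particular, the order $\log l$ in \eqref{main} cannot be reduced.
\end{proposition}

\begin{proof}
Condition \eqref{H} holds for these $l$. Fix $y$, and let $t\to\infty$ with $x=4\kappa^2t+y$. Then $w_*=\gamma e^{-2\kappa y}$. Also $w_n\to\infty$ if $\kappa_n>\kappa$, and $w_n\to0$ if $\kappa_n<\kappa$.

Form $B$ with $S=\{n:\kappa_n>\kappa\}$. Then $Q_+(B/(z+1))\to1$, and the sum in \eqref{interp} is $o(1)\,Q_-(f)^{1/2}$. By \eqref{sandwich}, every limit point of $M/(1-M)$ is within a constant factor of $\gamma e^{-2\kappa y}B(\kappa)^2$. By \eqref{jost} and Lemma \ref{lem:data}(i), $\gamma$ is within a constant factor of $e^{2\kappa x_0}$. Hence, for large $t$,
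\begin{equation}\label{sum}
X(t)-4\kappa^2t-x_0=-\frac1\kappa\sum_{\kappa_n>\kappa}G(\kappa,\kappa_n)+O(1).
\end{equation}

On the right side we may replace $\kappa,\kappa_n$ by $\alpha,\eta_n$, at a cost of $o(1)$. Write $\Theta(\alpha)=\pi(n_0+\zeta)$, with $\Theta$ as in \eqref{wronskian}. On $[\alpha,1]$ use the variable $v=(\Theta(\alpha)-\Theta(s))/(\pi l)$. The points $\eta_n>\alpha$ become $v_j=(j+\zeta)/l$, $0\le j<n_0$.

The function $G(\alpha,s)+\log v$ is bounded in $C^1$ as a function of $v$, uniformly in $l$. Its sum over the $v_j$ therefore differs from $l$ times its integral by $O(1)$. For the singular part, Stirling's formula gives
\[
-\sum_{j<n_0}\log v_j=-l\int_0^{(n_0+\zeta)/l}\log v\,dv+\Big(\frac12-\zeta\Big)\log l+O(1).
\]
Finally $l\,dv=d\sigma+\frac2\pi|d\theta|$. The sum in \eqref{sum} thus equals $\alpha lD(\alpha)+(\frac12-\zeta)\log l+O(1)$. Comparison with $\delta=-lD(\kappa)$ completes the proof.
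\end{proof}

\section{Conclusions}\label{sec:concl}

For the KdV equation with a box and a trial soliton, the trajectory of modulation theory is a level curve of an explicit phase. The true soliton follows it within $O(\log l)$ at all times, although the data are discontinuous and emit radiation. Table \ref{table} lists the outcomes and the phase shifts.

\begin{table}[htbp]
\footnotesize
\caption{Outcomes and phase shifts for $U_0=1$. Here $\kappa^2=a/2+U(x_0)+O(e^{-\alpha d})$, and $D$ is given by \eqref{D}. The true shifts differ from these by $O(\log l)$.}\label{table}
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
\bf Initial position&\bf Amplitude&\bf Outcome&\bf Phase shift $\delta$\\\hline
$x_0<0$&$a>2$&tunneling&$l(1-\sqrt{1-\kappa^{-2}})$\\\hline
$x_0<0$&$a<2$&trapping&$l(1-D(\kappa))$\\\hline
$0<x_0<l$&any&tunneling&$(l-x_0)(1-\sqrt{1-\kappa^{-2}})$\\\hline
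$x_0>l$&$a<2$&trapping&$-lD(\kappa)$\\\hline
$x_0>l$&$a>2$&no interaction&$0$\\\hline
\end{tabular}
\end{center}
\end{table}

For trapped solitons the logarithmic error is attained. It records where the trial eigenvalue lies between two eigenvalues of the box.

Some questions remain open. We have not decided whether the error for tunneling solitons can be reduced to $O(1)$. The critical amplitude $a=2$ outside the box is covered by Theorem \ref{thm:phase} but not by Theorem \ref{thm:position}, and the resonant amplitudes excluded in \eqref{H} are covered by neither. Our results locate the soliton through its eigenfunction, and they do not give the pointwise profile of $u$ inside the oscillatory regions.

\end{document}
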